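\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Xbb}{{\mathbb{X}}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\cfu}{c_{\mathrm{F}}}
\newcommand{\hma}{\hat c_{\mathrm{Ma}}}
\newcommand{\hfu}{\hat c_{\mathrm{F}}}
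\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sing}{Sing}

\title[Interpolation of characteristic classes]
{Interpolation of characteristic classes of arbitrary singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C17; Secondary 32S60, 14B05}

\begin{document}

\begin{abstract}
Aluffi and Brasselet expressed the Chern-Schwartz-Mac\-Pherson class of a
hypersurface as an interpolation of its Chern-Mather and Fulton classes,
assuming equisingularity along a smooth singular locus. We prove an
interpolation formula for every reduced subscheme of a nonsingular complex
variety, with no condition on the codimension or on the singularities. The
formula has one term for each element of a finite set of rational
invariants, the slopes. When there is a single slope it has the form found
by Aluffi and Brasselet; this covers hypersurfaces with very singular
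singular loci, and varieties which are not local complete intersections. In
codimension two, one parameter may fail to suffice even under
equisingularity.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

A subvariety $X$ of a nonsingular variety $M$ carries three well-known
substitutes for the total Chern class: the Chern-Mather class $\cma(X)$, the
Chern-Schwartz-MacPherson class $\csm(X)$ (\cite{Mac}), and Fulton's class
$\cfu(X)=c(TM)\cap s(X,M)$ (\cite{Ful}, Example~4.2.6). Aluffi and Brasselet
found an exact relation among them for the hypersurfaces they call {\em
nice.\/} These have a nonsingular irreducible singular locus, along which
the local Euler obstruction $\Eu$ and the Euler characteristic $\chi$ of the
Milnor fiber are both constant. The relation (\cite{AB}, Theorem~1.1) is
\begin{equation}\label{AB}
\csm(X)=\cfu(X)+\frac{1-\rho}{1+\rho X}\bigl(\cma(X)-\cfu(X)\bigr),
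\qquad \rho=\frac{1-\Eu}{\chi-\Eu}.
\end{equation}
They also exhibit a surface in $\Pbb^3$ for which \eqref{AB} fails for every
value of $\rho$. In this note we prove an interpolation formula which needs
none of these hypotheses, and which reduces to \eqref{AB} for nice
hypersurfaces.

Throughout, $M$ is an irreducible nonsingular complex variety and
$X\subsetneq M$ is a reduced closed subscheme, with ideal $\cI$. We allow
$X$ to be reducible, in which case $\cma(X)$ and $\Eu_X$ are summed over its
components. Chow groups have rational coefficients, pull-backs of bundles
are not indicated, and a Cartier divisor also stands for its first Chern
class.

The divisor class $X$ appearing in \eqref{AB} will be replaced by an
exceptional divisor. Let $B$ be the blow-up of $M$ along $X$, let $\Xbb$ be
its exceptional divisor, with projection $p:\Xbb\to X$, and put
$\cL=\cO_B(\Xbb)$, $\ell=c_1(\cL)$. We also need a replacement for the
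singularity subscheme of a hypersurface. Write $X$ as the zero scheme of a
section $s$ of a vector bundle $E$ on $M$, of any rank (\cite{Ful}, B.8).
On $B$, the section $s$ realizes $\cL$ as a subbundle of $E$. Let
$$a:W\to B$$
be the affine bundle of {\em retractions\/} $\lambda:E\to\cL$ of this
inclusion, and let $X_W=a^{-1}(\Xbb)$. We identify $A_*X_W$ with $A_*\Xbb$
by means of $a^*$ (see Lemma~\ref{kappa}). Along $X$ we have the derivative
$ds:TM\to E$, and we define
$$Y\subset X_W\quad\text{to be the zero scheme of}\quad
\lambda\circ ds:TM\to\cL .$$
Over a nonsingular point of $X$ the image of $ds$ contains $\cL$, so $Y$
lies over $\Sing X$. If $X$ is a hypersurface and $E=\cO(X)$, then $W=M$,
$X_W=X$, and $Y$ is the usual singularity subscheme.

Let $\pi:\Til W\to W$ be the blow-up along $Y$, with exceptional divisor
$\cY$, and let $\cX$, $\Til X$ be the total and the strict transform of
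$X_W$. If the $D_i$ are the irreducible components of $\cY$, then
$$[\cY]=\sum m_i[D_i],\qquad [\cX]=[\Til X]+\sum n_i[D_i].$$

\begin{defin}
The {\em slopes\/} of $X$ are the numbers $\rho_i=1-m_i/n_i$.
\end{defin}

The slopes can be computed locally on $X$, and we will see that
$0<\rho_i<1$. For a cycle $D$ on $\cX$ we set
$$\br D=c(TM)\cap\pi_*\left(\frac{[D]}{1+\cX-\cY}\right)\in A_*\Xbb,$$
and we define
$$\hfu=c(TM)\cap\frac{[\Xbb]}{1+\ell},\qquad \hma=\br{\Til X},\qquad
\Delta_\rho=-\frac{1+\rho\ell}{1+\ell}\sum_{\rho_i=\rho}n_i\br{D_i}.$$
Finally, for a rational number $\alpha$ we put
$$c_{(\alpha)}(X)=\cfu(X)+
p_*\left(\frac{1-\alpha}{1+\alpha\ell}\,(\hma-\hfu)\right).$$
Since $\Til X$ is the blow-up of $X_W$ along $Y$, this class involves only
the normal cone of $X$, the bundle $TM|_X$, and the map $ds$. For
hypersurfaces it is the class so denoted in \cite{AB}.

\begin{theorem}\label{main}
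Let $X\subsetneq M$ be any reduced closed subscheme.
\begin{itemize}
\item[(a)] We have $p_*\hfu=\cfu(X)$ and $p_*\hma=\cma(X)$. Further,
$$\hma-\hfu=\sum_\rho\Delta_\rho$$
and
$$\csm(X)=\cfu(X)+\sum_\rho
p_*\left(\frac{1-\rho}{1+\rho\ell}\,\Delta_\rho\right)
\quad\text{in $A_*X$,}$$
where $\rho$ ranges over the slopes of $X$.
\item[(b)] If $\rho>\frac12$, the term of slope $\rho$ in the last sum
equals $p_*\Delta_\rho$. Thus only slopes $\le\frac12$ contribute to
$\csm(X)-\cma(X)$.
\item[(c)] The slopes, the terms of the last sum, and the classes
$c_{(\alpha)}(X)$ depend only on $X$, and not on $M$, $E$, or $s$.
\end{itemize}
\end{theorem}

In particular $c_{(0)}(X)=\cma(X)$ and $c_{(1)}(X)=\cfu(X)$ for every $X$.
The formula is simplest when there is a single slope, since the classes
$\br{D_i}$ are then not needed. To describe a case in which this happens,
let $S\subset X$ be a nonsingular subvariety, and let $M_1$ be the blow-up
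of $M$ along $S$, with exceptional divisor $G$. We say that $X$ is {\em
conical of order $d\ge2$\/} along $S$ if $\cI\cO_{M_1}=\cI_{X_1}(-dG)$,
where $X_1$ is nonsingular and transversal to the fibers of $G\to S$. The
model is the cone over a nonsingular projective variety whose ideal is
generated in degree $d$.

\begin{corol}\label{single}
If $X$ has no slope other than $\rho$, then
$$\csm(X)=c_{(\rho)}(X).$$
This applies in each of the following cases.
\begin{itemize}
\item[(i)] $X$ is a hypersurface, and $1-\Eu=\rho(\chi-\Eu)$ at all points
of $X$. Such a $\rho$ exists whenever $\Sing X$ is nonsingular and
irreducible and $\Eu$ is constant along it.
\item[(ii)] $X$ is conical of order $d$, of any codimension, and $\rho=1/d$.
\item[(iii)] $X$ is a cyclic cover $z^t=f$ of a nonsingular variety,
branched along any reduced hypersurface, $t>1/(1-\theta)$, and $\rho=1/t$.
Here $\theta<1$ is the \L ojasiewicz exponent of $f$, recalled in
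\S\ref{relpol}.
\end{itemize}
\end{corol}

Case (i) contains the theorem of \cite{AB}, and shows that its hypothesis on
$\chi$ is superfluous. For local complete intersections,
Proposition~\ref{polar} expresses $c_{(\alpha)}(X)$ in terms of classes of
polar type, extending \cite{AB}, Corollary~1.2. One might hope that a single
parameter suffices, in any codimension, whenever $X$ is equisingular along a
nonsingular singular locus. This is false: Example~\ref{six} is a complete
intersection surface, locally a product along its singular curve, such that
$\csm(X)\ne c_{(\alpha)}(X)$ for all $\alpha$.

For hypersurfaces, Theorem~\ref{main}(a) follows quickly from the blow-up
formulas of Aluffi \cite{A99} and Parusi\'nski and Pragacz \cite{PP}, by
applying the computation of \cite{AB} to one component of $\cY$ at a time.
The ratios defining the slopes are close relatives of Teissier's polar
invariants \cite{Tei}. In higher codimension, $\csm-\cfu$ has been studied
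for local complete intersections in \cite{BLSS} and \cite{CCMS}, among
others, and a blow-up formula for $\csm$ is proposed in \cite{FW}. The work
closest to ours is Aluffi's \cite{A19}, \cite{A26}, which obtains $\csm(X)$
and the characteristic cycle of an arbitrary $X$ from the `Cayley
hypersurface' in $\Pbb(E^\vee)$; this use of the Cayley hypersurface is due
to Callejas-Bedregal, Morgado, and Seade (see \cite{CCMS}). That method
compares $\csm(X)$ with $c(TM)c(E)^{-1}c_{\mathrm{top}}(E)$, which in
general is not Fulton's class unless $s$ is regular, and it does not involve
the Mather class of $X$. We also use the Cayley hypersurface. The new step
is the passage to $W$, where all three classes are given by the same
formulas as for a hypersurface.

We prove Theorem~\ref{main} in \S\ref{blow}, and Corollary~\ref{single} and
the polar formula in \S\ref{relpol}. Examples are collected in
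\S\ref{remex}.

\section{Blow-ups and characteristic classes}\label{blow}

We begin by recalling three facts on characteristic cycles. For a subvariety
$Z\subsetneq M$, let $\Lambda_Z\subset\Pbb(T^*M)$ be its projectivized
conormal variety, of dimension $\dim M-1$. Projective bundles parametrize
lines. The homomorphism $\Ch$ on constructible functions is defined by
$\Ch(\Eu_Z)=(-1)^{\dim Z}[\Lambda_Z]$ and $\Ch(1_M)=0$. Write
$\tau:\Pbb(T^*M)\to M$ for the projection, $\zeta=c_1(\cO(1))$, and
$\varepsilon=(-1)^{\dim M-1}$.

First, MacPherson's class of a function $\varphi$ supported on $X$ is
\begin{equation}\label{sabbah}
c_*(\varphi)=\varepsilon\,c(TM)\cap
\tau_*\left(\frac{\Ch(\varphi)}{1+\zeta}\right)\in A_*X
\end{equation}
(\cite{Sab}, \cite{Ken}; see \cite{PP}, \S1). We have $c_*(1_X)=\csm(X)$ and
$c_*(\Eu_X)=\cma(X)$.

Second, let $g:P\to M$ be smooth and proper, let
$j:\Pbb(g^*T^*M)\to\Pbb(T^*P)$ be the inclusion, and let
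$g':\Pbb(g^*T^*M)\to\Pbb(T^*M)$ be the projection. Then
\begin{equation}\label{push}
\Ch(g_*\varphi)=g'_*\,j^!\Ch(\varphi)
\end{equation}
in the Chow group of $g'(j^{-1}|\Ch(\varphi)|)$ (\cite{Sab}, \cite{Ken},
\cite{KS}, \S9.4).

Third, let $\Xi=\{F=0\}$ be a hypersurface in a nonsingular variety $P$. In
the blow-up of its singularity subscheme, let $\cZ$ be the total transform
of $\Xi$ and $\cY$ the exceptional divisor. The differential $dF$ embeds
$\cZ-\cY$, which has the same support as $\cZ$, in $\Pbb(T^*P)$, and
\begin{equation}\label{hyp}
\Ch(1_\Xi)=(-1)^{\dim\Xi}[\cZ-\cY],\qquad \Ch(\chi)=(-1)^{\dim\Xi}[\cZ]
\end{equation}
(\cite{BMM}; \cite{PP}, Corollary~2.4 and Remark~2.5).

We now compactify the fibers of $W$. Let $r$ be the rank of $E$, and let
$g:P=\Pbb(E^\vee)\to M$, with tautological quotient $E\to\cO_P(1)$. The
image $F$ of $s$ in $\cO_P(1)$ defines the Cayley hypersurface $\Xi$. If
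$s=(f_1,\dots,f_r)$ in local coordinates $x_k$, then $F=\sum\lambda_jf_j$,
and the singularity subscheme of $\Xi$ has ideal
$$\cJ=\Bigl(f_1,\dots,f_r,\ \sum_j\lambda_j\,\partial f_j/\partial x_k\Bigr).$$
The variety $W$ is the open subset of $B\times_MP$ on which
$\cL\to E\to\cO_P(1)$ is an isomorphism. On $W$, the section $F$ generates
$\cI\cO_W$, and $\cJ\cO_W$ is the ideal of $Y$. Put
$$Q=E/\cL,\qquad \kappa=c_{r-1}(Q^\vee\otimes\cO_P(1)),$$
and let $\bar a:\Xbb\times_MP\to\Xbb$ be the projection.

\begin{lemma}\label{kappa}
The map $a^*:A_*\Xbb\to A_*X_W$ is an isomorphism, and
$(a^*)^{-1}(z|_{X_W})=\bar a_*(\kappa\cap z)$ for all
$z\in A_*(\Xbb\times_MP)$.
\end{lemma}

\begin{proof}
We argue as in \cite{Ful}, \S3.3. On the complement of $W$ the bundle $Q$
surjects onto $\cO_P(1)$, so $Q^\vee\otimes\cO_P(1)$ has a nowhere vanishing
section and $\kappa$ acts as zero. Hence $z\mapsto\bar a_*(\kappa\cap z)$
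factors through $A_*X_W$. The resulting map is a left inverse of $a^*$,
because $\kappa$ has degree $1$ on the fibers of $\bar a$. Finally $a^*$ is
surjective by \cite{Ful}, Proposition~1.9.
\end{proof}

Let $V$ be the blow-up of $B\times_MP$ along $\cJ$. It contains $\Til W$ as
an open subset, and we keep the names $\cX$, $\cY$ for the divisors defined
on $V$ by $\cI$, $\cJ$. As $\cI\subset\cJ$, the Cartier divisor $R=\cX-\cY$
is effective. Dividing the covector $\sum\lambda_j\,df_j$ by an equation of
$\cY$ gives a covector which does not vanish at any point of $R$. So we have
a proper morphism
$$\gamma:R\to\Pbb(T^*M),\qquad\gamma^*\cO(1)=\cO_P(1)\otimes\cO(-\cY).$$

For a prime divisor $D$ on the normalization of $V$, let $n_D$, $m_D$ be the
orders of $\cI$, $\cJ$ along $D$. By \cite{Ful}, Example~1.2.3,
\begin{equation}\label{norm}
(m_i,n_i)=\sum_{D}\deg(D/\overline D_i)\,(m_D,n_D),
\end{equation}
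where $D$ ranges over the divisors mapping onto the closure
$\overline D_i\subset V$. For hypersurfaces, the next lemma is contained in
\cite{PP}, \S2.

\begin{lemma}\label{orders}
Suppose $n_D>0$, and let $Z\subset X$ be the image of $D$.
\begin{itemize}
\item[(a)] If the image of $D$ in $V$ meets $\Til W$, then $n_D>m_D$.
\item[(b)] If $n_D>m_D$, then $\gamma(D)\subset\Lambda_Z$.
\item[(c)] If $n_D>m_D$, $\gamma(D)=\Lambda_Z$, and $Z$ is not a component
of $X$, then $n_D\le 2m_D$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $n=n_D$, $m=m_D$. We work in analytic coordinates near a general point
of $D$, with $D=\{t=0\}$.

(a) Here $F$ has order $n$ along $D$, so $\partial F/\partial t$ has order
$n-1$. By the chain rule it belongs to the ideal generated by $\cJ$. Hence
$m\le n-1$.

(b) Write $\sum_j\lambda_j\,\partial f_j/\partial x_k=t^m\eta_k$, so that
$\gamma=(x,[\eta])$ on $D$. Consider the $1$-form
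\begin{equation}\label{omega}
\omega=\sum_k\eta_k\,dx_k=t^{-m}\sum_j\lambda_j\,df_j
\ \in\ t^{\,n-m}\,\Omega^1(\log D).
\end{equation}
As $n>m$, it restricts to zero on $D$. Since $D\to Z$ is generically a
submersion, $\eta$ is conormal to $Z$.

(c) Choose coordinates $x=(x',x'')$ on $M$ with $Z=\{x''=0\}$, and split
$\eta=(\eta',\eta'')$ accordingly. Write $x''=t^ez$, where $e\ge1$ and the
vector $z$ is nonzero at our point. We show that $e\le m$ and $n-m\le e$.

For $x\in X$ and any $\lambda$, the covector $\sum\lambda_j\,df_j(x)$ is a
limit of covectors conormal to $X$ at nonsingular points. If $e>m$, then
$\eta|_D$ is the limit of $t^{-m}\sum\lambda_j\,df_j(x',0)$ as $t\to0$, and
$(x',0)\in X$. Then $\Lambda_Z$ is contained in the conormal variety of a
component of $X$, so $Z$ is that component. This is excluded; hence
$e\le m$.

At our point $\gamma:D\to\Lambda_Z$ is a submersion. So the slice
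$x'=\text{const}$ through it is transversal to $D$, and $[\eta'']$ is a
submersion from the trace $D'$ of $D$ on this slice to projective space. On
the slice,
$$\omega=t^e\Bigl(e\,(\eta''\cdot z)\,\frac{dt}t+\eta''\cdot dz\Bigr).$$
If $n-m>e$, then \eqref{omega} gives $\eta''\cdot z=0$ and
$\eta''\cdot dz=0$ on $D'$, and therefore $z\cdot d\eta''=0$ on $D'$. But
$\eta''$ and its derivatives along $D'$ span the conormal space of $Z$. This
forces $z=0$, a contradiction.
\end{proof}

By (a) and \eqref{norm}, the slopes lie strictly between $0$ and $1$, and
every component of $\cX\cap\Til W$ is contained in $R$. By (b),
\begin{equation}\label{dim}
\dim\gamma(R)\le\dim M-1 .
\end{equation}
We can now extend to all $X$ the hypersurface formulas of \cite{A99}, which
are the starting point of \cite{AB}.

\begin{prop}\label{formulas}
$\csm(X)=p_*\br{\cX-\cY}$ and $\cma(X)=p_*\br{\Til X}$.
\end{prop}

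\begin{proof}
For a component $D$ of $\cX\cap\Til W$, with closure $\overline D\subset R$,
put $\Lambda(D)=\gamma_*(\kappa\cap[\overline D])$, and extend by linearity.
This class has dimension $\dim M-1$, so by \eqref{dim} it is a well-defined
cycle, supported on $\gamma(\overline D)$. Since $\cO_P(1)\cong\cL$ on $W$,
Lemma~\ref{kappa} and the projection formula give
\begin{equation}\label{bracket}
p_*\br D=c(TM)\cap\tau_*\left(\frac{\Lambda(D)}{1+\zeta}\right).
\end{equation}
By \eqref{sabbah}, it is enough to prove
\begin{equation}\label{cycles}
\Ch(1_X)=\varepsilon\Lambda(\cX-\cY),\qquad
\Ch(\Eu_X)=\varepsilon\Lambda(\Til X).
\end{equation}

The fibers of $\Xi\to M$ are $\Pbb^{r-1}$ over $X$ and $\Pbb^{r-2}$
elsewhere, so $g_*1_\Xi=(r-1)1_M+1_X$, as in \cite{A19}. The variety $V$ is
proper and birational over the blow-up of $P$ along $\cJ$. Writing $\cZ$ for
the inverse image of $\Xi$ in $V$, we obtain from \eqref{push} and
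\eqref{hyp}
$$\Ch(1_X)=(-1)^{r-1}\varepsilon\,\gamma_*\,j^![\cZ-\cY].$$

Let $\sigma$ be the section of $E(-\cY)$ on $V$ induced by $s$; its zero
scheme is $R$. We compute its localized top Chern class in two ways. The
image of $\sigma$ in $\cO_P(1)(-\cY)$ defines $\cZ-\cY$. On this divisor
$\sigma$ is a section of the kernel $\Omega^1_{P/M}(1)(-\cY)$, namely the
vertical part of $dF$ divided by the equation of $\cY$; this is the
pull-back of the section defining the embedding $j$. By functoriality of
Gysin maps (\cite{Ful}, Theorem~6.5), the localized class is
$j^![\cZ-\cY]$. On the other hand $\sigma$ is a regular section of the
subbundle $\cL(-\cY)$, so by the excess intersection formula (\cite{Ful},
Theorem~6.3) the same class is $c_{r-1}(Q(-\cY))\cap[R]$. Thus
$$\Ch(1_X)=\varepsilon\,\gamma_*\bigl(c_{r-1}(Q^\vee(\cY))\cap[R]\bigr).$$
Now $c_{r-1}(Q^\vee(\cY))-\kappa=\gamma^*\zeta\cdot\Phi$, where $\Phi$ is a
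polynomial of degree $r-2$ in Chern classes. The class
$\gamma_*(\Phi\cap[R])$ has dimension $\dim M$, so it vanishes by
\eqref{dim}. Hence $\Ch(1_X)=\varepsilon\gamma_*(\kappa\cap[R])$. As
$\kappa$ kills the components of $R$ which do not meet $\Til W$, this is the
first equality in \eqref{cycles}.

At a general point of a component of $\Til X$, the map $\gamma$ is given by
a nonzero covector $\sum\lambda_j\,df_j(x)$ with $x\in X$. As noted in the
proof of Lemma~\ref{orders}, this is a limit of covectors conormal to $X$ at
nonsingular points. So $\varepsilon\Lambda(\Til X)-\Ch(\Eu_X)$ is a
combination of the conormal varieties of the components of $X$. By the first
equality it also equals
$$\Ch(1_X-\Eu_X)-\varepsilon\sum(n_i-m_i)\Lambda(D_i),$$
which lies over $\Sing X$. Therefore it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (a) and (b)]
The equality $p_*\hfu=\cfu(X)$ is the blow-up formula for $s(X,M)$
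(\cite{Ful}, Corollary~4.2.2), and $p_*\hma=\cma(X)$ was just proved. Since
$\cX\cap[\cY]=\cY\cap[\cX]$,
$$(1+\cX)\cap[\cX]-\cX\cap[\cY]=(1+\cX-\cY)\cap[\cX].$$
Dividing by $(1+\cX)(1+\cX-\cY)$ and using $\pi_*[\cX]=[X_W]$, we get
$$\hfu=\br\cX-\frac{\ell}{1+\ell}\br\cY .$$
As $m_i=(1-\rho_i)n_i$, it follows that
\begin{align*}
\hma-\hfu&=-\sum_i\Bigl(n_i-\frac{m_i\ell}{1+\ell}\Bigr)\br{D_i}
=\sum_\rho\Delta_\rho,\\
\br{\cX-\cY}-\hfu&=-\sum_i\frac{m_i}{1+\ell}\br{D_i}
=\sum_\rho\frac{1-\rho}{1+\rho\ell}\,\Delta_\rho .
\end{align*}
Applying $p_*$ to the second line and using Proposition~\ref{formulas}
completes the proof of (a).

For (b), observe that
$$\Delta_\rho-\frac{1-\rho}{1+\rho\ell}\,\Delta_\rho
=-\rho\sum_{\rho_i=\rho}n_i\br{D_i}.$$
If $\rho_i>\frac12$, then by \eqref{norm} some $D$ over $\overline D_i$ has
$n_D>2m_D$. Since $D_i$ lies over $\Sing X$, Lemma~\ref{orders} shows that
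$\dim\gamma(\overline D_i)<\dim M-1$. Hence $\Lambda(D_i)=0$, and
$p_*\br{D_i}=0$ by \eqref{bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (c)]
Put $\cY_\rho=\sum_{\rho_i=\rho}m_i[D_i]$. By means of $\pi$ and $\gamma$ we
view it as a cycle on $X_W\times_M\Pbb(T^*M)$. Fulton's class is intrinsic,
so it suffices to prove that the slopes and the classes
$p_*(\ell^k\br{\cY_\rho})$, $k\ge0$, depend only on $X$.

Two presentations of $X$ can both be compared with one in the product of the
ambient varieties. Thus we need only compare $(M,E,s)$ with $(M',E',s')$,
where $M'\to M$ is smooth, say of relative dimension $e$, and is the
identity on $X$, and where $E'=E\oplus E''$, $s'=(s,s'')$. Primes will refer
to the second presentation.

Let $T$ be the relative tangent bundle along $X$. The normal cone $C_XM'$ is
a $T$-torsor over $C_XM$ (\cite{Ful}, Example~4.2.6), and $T$ is a subbundle
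of $E''|_X$. So $U=\Xbb'\setminus\Pbb(T)$ is an affine bundle over $\Xbb$,
on which $\cL'=\cL$. Define $A_0\subset A\subset X_{W'}$ by
$$A=\{\lambda'|_T=0\},\qquad A_0=\{\lambda'|_{E''}=0\}.$$
Both are affine bundles over $U$; also $A_0=X_W\times_\Xbb U$ and
$Y'\subset A$. All these affine bundles are torsors under vector bundles, so
pull-back identifies the Chow groups of $\Xbb$, $X_W$, $A$, and $A_0$.

Locally on $M'$ we have $\cI'=(\cI,y_1,\dots,y_e)$, where the $y_k$ make
$M'$ \'etale over $M\times\Abb^e$. Expressing $s''$ in terms of $s$ and $y$,
write $\lambda'(s')=\mu(s)+\nu(y)$. The open subset of $W'$ on which
$\mu(s)$ generates $\cI'$ contains $A$. On it, after trivializing $\cL$, the
linear projection $[\lambda']\mapsto[\mu:\nu]$ defines a smooth map to
$W\times\Abb^e$. Under this map $X_{W'}$, $A$, $Y'$ are the inverse images
of $X_W\times\Abb^e$, $X_W\times0$, $Y\times0$, and the map restricts on
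$A_0$ to the projection onto $X_W$.

The blow-up of $W\times\Abb^e$ along $Y\times0$ has exceptional divisor
$\Pbb(C_YW\times\Abb^e)$, whose components are the fiberwise joins of the
$D_i$ with $\Pbb^{e-1}$. Their generic points lie in the open set where
$\cJ$ generates the exceptional ideal, and this set is a vector bundle over
$\Til W$. So the multiplicities $m_i$, $n_i$, and with them the slopes, are
unchanged.

Let $\cY^0$ be the restriction over $A_0$ of the cycle $\cY'_\rho$ on
$A\times_{M'}\Pbb(T^*M')$. By the local description, $\cY^0$ is a join of
the pull-back of $\cY_\rho$ with $\Pbb^{e-1}$. Intersecting with
$\Pbb(T^*M)$ shows that $c_e(T^\vee\otimes\cO(1))\cap\cY^0$ is the pull-back
of $\cY_\rho$. Moreover $\zeta^k\cap\cY^0$ pushes forward to zero on $A_0$
for $k<e$, by dimension. Since
$$\frac{c_e(T^\vee\otimes\cO(1))}{1+\zeta}=\frac{(-1)^ec(T)}{1+\zeta}
+(\text{a polynomial of degree $<e$ in $\zeta$})$$
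and $c(TM')=c(TM)c(T)$, we conclude that
$$c(TM')\cap\pi'_*\left(\frac{\cY'_\rho}{1+\zeta}\right)
=(-1)^e\br{\cY_\rho}\quad\text{in $A_*A=A_*\Xbb$.}$$

It remains to check that the composition
$$A_*\Xbb=A_*A\longrightarrow A_*X_{W'}=A_*\Xbb'\longrightarrow A_*X$$
is $(-1)^ep_*$. Let $\Theta\subset\Xbb$ be a subvariety, and let
$\Theta'\subset\Xbb'$ be the closure of $U|_\Theta$. Then $A|_\Theta$ is the
zero scheme of the regular section $\lambda'|_T$ on $X_{W'}|_{\Theta'}$, so
its class in $A_*\Xbb'$ is $c_e(T^\vee\otimes\cL')\cap[\Theta']$. Now
$\Theta'$ is the birational image of a $\Pbb^e$-bundle over $\Theta$, on
whose fibers $\cL'=\cO(-1)$. So this class pushes forward to
$(-1)^ep_*[\Theta]$, as required.
\end{proof}

\section{Relation with local invariants and polar classes}\label{relpol}

The first assertion of Corollary~\ref{single} is immediate from
Theorem~\ref{main}(a). We now compute the slopes in the three cases listed
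there.

\begin{proof}[Proof of Corollary~\ref{single}]
(i) Take $E=\cO(X)$. By \eqref{hyp} the $D_i$ are the conormal varieties of
distinct subvarieties $Z_i\subset\Sing X$. With
$\varepsilon_i=(-1)^{\dim X-\dim Z_i}$, we have
$\br{D_i}=\varepsilon_i\,\cma(Z_i)$ and
\begin{equation}\label{local}
\chi-\Eu_X=\sum\varepsilon_in_i\Eu_{Z_i},\qquad
1_X-\Eu_X=\sum\varepsilon_i\rho_in_i\Eu_{Z_i}.
\end{equation}
The functions $\Eu_{Z_i}$ are linearly independent. Hence
$1_X-\Eu_X=\rho(\chi-\Eu_X)$ if and only if all slopes equal $\rho$. Suppose
that $S=\Sing X$ is nonsingular and irreducible, and that $\Eu_X$ is
constant on $S$. Then $1_X-\Eu_X$ is a multiple of $\Eu_S$. As every
$\rho_in_i$ is nonzero, $S$ is the only $Z_i$. So there is one slope, and
$\chi$ is constant on $S$.

(ii) Let $M_2$ be the blow-up of $M_1$ along $X_1$, with exceptional divisor
$G_1$. There is a proper birational map $\beta:M_2\to B$, with
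$\beta^*\Xbb=dG+G_1$. We claim that on $W_2=W\times_BM_2$
$$\cJ\cO_{W_2}=\cO(-(d-1)G).$$
This is clear away from $G$, as $X\setminus S$ is nonsingular. The inclusion
$\subset$ holds because $\cI\subset\cI_S^d$. For the converse, use a chart
$(y,u,z)\mapsto(y,u,uz)$ of $M_1\to M$, where $y$ denotes coordinates along
$S$, and write $f_j=u^dg_j$. The vector fields $\partial/\partial u$ and
$u^{-1}\partial/\partial z_k$ are regular combinations of the coordinate
fields of $M$. So $\cJ\cO_{W_2}$ contains
$$u^{d-1}\sum_j\lambda_j\Bigl(d\cdot g_j+u\frac{\partial g_j}{\partial u}\Bigr)
\qquad\text{and}\qquad
u^{d-1}\sum_j\lambda_j\frac{\partial g_j}{\partial z_k}.$$
Over $G\setminus X_1$ the vector $(g_j)$ spans $\cL$, so the first sum is a
unit. Over $G\cap X_1$ the line $\cL$ lies in the image of the normal space
of $X_1$ in $E$. By transversality this image is spanned by the vectors
$(\partial g_j/\partial z_k)_j$, so one of the other sums is a unit. This
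proves the claim.

We obtain a proper birational map $W_2\to\Til W$, under which $\cY$ and
$\cX$ pull back to $(d-1)G$ and $dG+G_1$. No component of $G_1$ is contained
in $G$. Pushing forward gives $m_i/n_i=(d-1)/d$ for all $i$. It also gives
\begin{equation}\label{conical}
\hma-\hfu=-\frac{d+\ell}{1+\ell}\;c(TM)\cap
\beta_*\left(\frac{[G]}{1+G+G_1}\right).
\end{equation}

(iii) Let $\cJ_f$ be the ideal of the singularity subscheme of $\{f=0\}$,
which we may assume to be nonempty. The \L ojasiewicz exponent $\theta$ is
the largest ratio $m_D/n_D$ among the exceptional prime divisors of the
normalized blow-up of $\cJ_f$. We have $\theta<1$ by Lemma~\ref{orders}(a).
On this normalized blow-up $\theta\cX-\cY$ is effective, so
$v(\cJ_f)\le\theta\,v(f)$ for every discrete valuation $v$ with a center on
the ambient variety.

The singularity subscheme of $\{z^t=f\}$ has ideal $(\cJ_f,z^{t-1})$. Its
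normal cone is the product of the normal cones of $\cJ_f$ and of
$(z^{t-1})$. So each of these two ideals generates the exceptional ideal at
the generic points of the exceptional divisor. For the valuation $v$ of a
divisor $D$ as in \eqref{norm}, this says that $m_D=v(\cJ_f)=(t-1)v(z)$.
Then $v(f)\ge(t-1)v(z)/\theta>t\,v(z)$, and $n_D=v(z^t-f)=t\,v(z)$. By
\eqref{norm}, all slopes equal $1/t$.
\end{proof}

For local complete intersections, $c_{(\alpha)}(X)$ can be written without
$W$. Let $X$ be one, of pure codimension $k$ and with normal bundle $N$. Let
$$\Gamma\subset\Pbb(N^\vee)\times_X\Pbb(T^*M|_X)$$
be the closure of the graph of the inclusion
$\Pbb(N^\vee)\subset\Pbb(T^*M)$ over the nonsingular part of $X$. Let
$q:\Gamma\to X$ be the projection, and let $\xi$, $\zeta$ be the classes of
$\cO(1)$ on the two factors.

\begin{prop}\label{polar}
With this notation,
$$c_{(\alpha)}(X)=(-1)^{k-1}c(TM)\cap q_*\left(\frac1{1+\alpha\xi}
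\Bigl(\alpha+\frac{1-\alpha}{1+\zeta}\Bigr)\cap[\Gamma]\right).$$
If $\rho$ is the only slope of $X$, then setting $\alpha=\rho$ gives
$\csm(X)$.
\end{prop}

\begin{proof}
Here $\Xbb=\Pbb(N)$, and $N$ is a subbundle of $E|_X$. Restricting $\lambda$
to $N$ makes $X_W$ an affine bundle over the scheme of retractions
$N\to\cL$, which is open in $\Pbb(N)\times_X\Pbb(N^\vee)$. This gives a
smooth map $b:X_W\to\Pbb(N^\vee)$ with $b^*\xi=\ell$. The scheme $Y$ is the
inverse image of the zero scheme of $\cO(-1)\to T^*M$, whose blow-up is
$\Gamma$. Thus $\hfu$ and $\hma$ are obtained by pushing
$c(TM)\cap[\Gamma]/(1+\xi)$ and $c(TM)\cap[\Gamma]/(1+\zeta)$ forward to
$\Pbb(N^\vee)$ and applying $b^*$.

Now use Lemma~\ref{kappa}, whose proof applies with $N$ in place of $E$. The
class $c_{k-1}((N/\cL)^\vee\otimes\cO(1))$ has degree $(-1)^{k-1}$ on the
fibers of $\Pbb(N)\times_X\Pbb(N^\vee)\to\Pbb(N^\vee)$. So $p_*b^*$ is
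$(-1)^{k-1}$ times the push-forward from $\Pbb(N^\vee)$ to $X$. The
statement follows from the identity
\[\frac1{1+\xi}+\frac{1-\alpha}{1+\alpha\xi}
\Bigl(\frac1{1+\zeta}-\frac1{1+\xi}\Bigr)
=\frac1{1+\alpha\xi}\Bigl(\alpha+\frac{1-\alpha}{1+\zeta}\Bigr).\qedhere\]
\end{proof}

If $M$ is a projective space, then $\zeta=H+\check H$ is the sum of the
hyperplane classes of $M$ and of its dual. The proposition then expresses
$c_{(\alpha)}(X)$ in terms of $H$ and the classes
$q_*(\xi^i\check H^j\cap[\Gamma])$. For $i=0$ these are the polar classes of
$X$ (\cite{Pie}). For $k=1$ no others are needed, since $\xi=X$.

\section{Remarks and examples}\label{remex}

Degeneracy loci give many examples for Corollary~\ref{single}(ii) which are
not local complete intersections. Near a matrix of rank $k-1$, a proper
determinantal locus $\{\text{rank}\le k\}$ is the product of a nonsingular
variety and the cone over a Segre variety, which is defined by quadrics. So
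$\csm=c_{(1/2)}$ for the rank $\le k$ locus of a bundle map which is
transversal to the rank stratification and has rank $\ge k-1$ everywhere.
Also, the bound $\frac12$ in Theorem~\ref{main}(b) cannot be improved: a
nodal projective plane curve has the single slope $\frac12$, and
$\csm\ne\cma$.

\begin{example}
{\em Three concurrent lines spanning $\Pbb^3$.\/} This curve has ideal
$(xy,yz,zx)$. It is conical of order $2$, and is not a local complete
intersection. In $M_2$, the surface $G$ is a plane blown up at three points.
Let $H$ be the class of a line and $e$ the sum of the three exceptional
curves, so that $G+G_1=e-H$ on $G$. The map $\beta$ sends $G$ birationally,
by the system $|2H-e|$, onto the fiber $\Pbb^2$ of $\Xbb$ over the singular
point. On this fiber $\ell=-h$, where $h$ is the class of a line. As
$(H-e)(2H-e)=-1$ and $(H-e)^2=-2$, formula \eqref{conical} gives
$$\hma-\hfu=-\frac{2-h}{1-h}\,(1-h-2h^2)\cap[\Pbb^2]
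=(-2+h+4h^2)\cap[\Pbb^2].$$
The zero-dimensional part of $\cma(X)$ has degree $6$. So that of
$c_{(\alpha)}(X)$ has degree
$$2+(1-\alpha)(4+\alpha-2\alpha^2).$$
At $\alpha=\frac12$ this is $4$, the Euler characteristic of $X$.
\end{example}

\begin{example}
{\em The cone in $\Pbb^3$ over a plane curve of degree $d\ge3$ with one
node.\/} This is the counterexample to \eqref{AB} in \cite{AB},
Example~4.2. There $(\chi,\Eu)$ is found to be $(0,2)$ at a general point of
the double line $L$, and $(d(d-1)(d-2),\,2+2d-d^2)$ at the vertex $o$.
Solving \eqref{local} gives $(n_i,\rho_i)=(2,\frac12)$ for $L$ and
$(d^2(d-2),\frac1d)$ for $o$. So there are two slopes, with
$$\Delta_{1/2}=2[L]+(4-d)[o],\qquad \Delta_{1/d}=-d^2(d-2)[o].$$
Theorem~\ref{main} yields
$$\csm(X)=\cfu(X)+[L]+\bigl(2-d-d(d-1)(d-2)\bigr)[o].$$
In $\Pbb^3$ this is $d[\Pbb^2]+(1+4d-d^2)[\Pbb^1]+(2+3d-d^2)[\Pbb^0]$, the
value recorded in \cite{AB}.
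\end{example}

Our last example shows that, in higher codimension, equisingularity does not
reduce the formula to one parameter.

\begin{example}\label{six}
Let $S=\Pbb^1$, with hyperplane class $h$, and let $M$ be the projective
completion of the bundle $\cO_S(1)^{\oplus3}$. We identify $S$ with the zero
section. Fix ternary forms $f_2$, $f_3$ defining a conic and a cubic which
meet transversally, and let $X\subset M$ be given by $f_2=f_3=0$ in the
fibers. Then $X$ is a reduced complete intersection, consisting of six ruled
surfaces through $S$. It is nonsingular away from $S$, and locally a product
along $S$. Since $\Eu_X=6$ on $S$,
\begin{equation}\label{five}
\cma(X)-\csm(X)=5\,c(TS)\cap[S].
\end{equation}

By Proposition~\ref{polar},
$$\cma(X)-c_{(\alpha)}(X)=-c(TM)\cap q_*\left(
\frac{\alpha(1+\xi)}{1+\alpha\xi}
\Bigl(\frac1{1+\zeta}-\frac1{1+\xi}\Bigr)\cap[\Gamma]\right).$$
The six components contribute equally. Over one of them, with fiber
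coordinate $u$, the variety $\Gamma$ is the blow-up of $\Pbb(N^\vee)$ along
the ideal $(\lambda_2u,\lambda_3u^2)=u\cdot(\lambda_2,u)$. Put
$\Pi=\{u=0\}$ and $\Sigma=\{u=\lambda_2=0\}$. We have
$N|_S=\cO(2)\oplus\cO(3)$, and the divisor $\Pi$ has normal class $h$. The
curve $\Sigma\cong S$ has normal bundle $\cO(1)^{\oplus2}$, and $\xi=3h$ on
it. Therefore $(\frac1{1+\zeta}-\frac1{1+\xi})\cap[\Gamma]$ pushes forward,
over this component, to
$$\frac{[\Pi]}{(1+\xi)(1+\xi-h)}-\frac{[\Sigma]}{(1+2h)(1+h)^2}$$
on $\Pbb(N^\vee)$. For a power series $\phi$, the push-forward of
$\phi(\xi)\cap[\Pi]$ to $S$ is $\frac{\phi(3h)-\phi(2h)}h\cap[S]$, where the
division is performed before setting $h^2=0$. Using
$c(TM)|_S=(1+h)^3c(TS)$, we find
\begin{align*}
\cma(X)-c_{(\alpha)}(X)
&=\frac{6\alpha}h\left(\frac{(1+h)^2}{1+2\alpha h}
-\frac{1-h^2}{1+3\alpha h}\right)c(TS)\cap[S]\\
&=6\alpha\bigl(2+\alpha+(2-4\alpha-5\alpha^2)h\bigr)\,c(TS)\cap[S].
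\end{align*}
As $X$ is projective, comparison with \eqref{five} shows that
$c_{(\alpha)}(X)=\csm(X)$ would require
$$6\alpha^2+12\alpha=5\qquad\text{and}\qquad 5\alpha^2+4\alpha=2 .$$
These equations imply $\alpha=\pm\frac13$, and neither value satisfies them.
So no $\alpha$, even a complex one, gives $\csm(X)$.
\end{example}

\end{document}
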